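\documentclass[reqno,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.6cm,right=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\A}{\mathbf{A}}
\renewcommand{\P}{\mathbf{P}}
\newcommand{\cC}{\mathcal{C}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\Div}{Div}
\newcommand{\DivInf}{\Div_\infty}

\newtheorem{bigthm}{Theorem}
\renewcommand{\thebigthm}{\Alph{bigthm}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Algebraicity of the first dynamical degree]{A short proof of the algebraicity theorem for twisted endomorphisms of affine varieties}
\author{Claude}
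\date{Autonomous unpublished manuscript}

\begin{abstract}
Abboud and Xie proved that, in characteristic zero, the first dynamical degree of a twisted endomorphism of a smooth affine variety is algebraic as soon as $\lambda_1^2>\lambda_2$. We give a short proof based on the Hodge index theorem and on the finiteness of the symmetry group of a polytope. It allows singularities, and it bounds the degree of $\lambda_1$ over $\Q$ by the dimension of the variety, which is the optimal bound that they predicted. We also give short proofs of the existence of dynamical degrees and of the mixed degree formula for twisted rational maps.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}
Let $K$ be a field. By a variety we mean an integral separated $K$-scheme of finite type. Following Abboud and Xie \cite{AX26}, we call a rational map of schemes $f:X\dashrightarrow Y$ between varieties \emph{twisted} if it lies over a finite map $\tau:\spec K\to\spec K$. A dominant twisted rational map is thus the same as a field embedding $f^*:K(Y)\to K(X)$ such that $f^*K$ is a subfield of finite index of $K$. Ordinary rational maps are the case $\tau=\mathrm{id}$. If $X$ is projective of dimension $d$, $f$ is a dominant twisted self-map of $X$ and $H$ is a big and nef divisor, we write $f^{n*}=(f^n)^*$ and
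\[
 \deg_{k,H}(f^n)=(f^{n*}H)^k\cdot H^{d-k},\qquad 0\le k\le d .
\]
The exponential growth rate of this sequence is the dynamical degree $\lambda_k(f)$.

Our main purpose is to give a simple proof of the algebraicity theorem of \cite{AX26}, in a sharper form (Theorem \ref{thm:C}). The other two main theorems of that paper come at little extra cost, so we prove them as well. No result of \cite{AX26} is used.

\subsection{Dynamical degrees}
The following two statements are those of \cite[\S1.1]{AX26}. They hold over any field.

\begin{bigthm}\label{thm:A}
Let $f$ be a dominant twisted rational self-map of a projective variety $X$. For $0\le k\le \dim X$, the sequence $\deg_{k,H}(f^n)^{1/n}$ has a limit $\lambda_k(f)\geq 1$. This limit is the same for all big and nef divisors $H$, and is invariant under conjugation by twisted birational maps.
\end{bigthm}

For an arbitrary variety, one may therefore define $\lambda_k(f)$ on any projective model.

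\begin{bigthm}\label{thm:B}
Let $f:X\dashrightarrow X$, $g:Y\dashrightarrow Y$ and $q:X\dashrightarrow Y$ be dominant twisted rational maps with $q\circ f=g\circ q$. Put $l=\dim Y$ and $e=\dim X-l$, and let $f_\eta$ be the twisted self-map of the generic fiber of $q$ given by $f$. Then
\[
 \lambda_k(f)=\max_{\substack{a+b=k\\ 0\le a\le e,\ 0\le b\le l}}\lambda_a(f_\eta)\,\lambda_b(g).
\]
If the three maps are ordinary, then $\lambda_a(f_\eta)$ equals the relative dynamical degree $\lambda_a(f_{|q})$.
\end{bigthm}

For ordinary maps, the existence of the limits and the mixed degree formula are due to Dinh--Sibony \cite{DS05} and Dinh--Nguy\^en \cite{DN11} over $\mathbf C$, and to Truong \cite{Tru20} and Dang \cite{Dan20} in general. We deduce Theorem \ref{thm:A} from the reverse Khovanskii--Teissier inequality, as Dang does. For Theorem \ref{thm:B} we use the polarizations $L+tq^*M$ with $t$ large, which already appear in \cite[\S4]{AX26}. We observe that it is enough to insert them in the bound given by Fekete's lemma and to let $t$ tend to infinity. This replaces the iteration of a triangular system of inequalities between cycles.

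\subsection{Dynamical degrees over affine varieties}
Our main result is the following.

\begin{bigthm}\label{thm:C}
Let $X_0$ be an affine variety of dimension $d\geq1$ over a field of characteristic zero, and let $f$ be a dominant twisted endomorphism of $X_0$. If $d\ge 2$, assume that $\lambda_1(f)^2>\lambda_2(f)$. Then $\lambda_1(f)$ is an algebraic number of degree at most $d$.
\end{bigthm}

Dang and Favre \cite{DF21} obtained this for proper polynomial maps of $\A^d$. Abboud and Xie \cite[\S1.2]{AX26} treated smooth $X_0$. Their bound is $d$ when $d\le2$ or when the quasi-Albanese variety of $X_0$ is trivial, and $(d-1)^2$ otherwise. As $d<(d-1)^2$ for $d\geq3$, Theorem \ref{thm:C} contains their theorem. It also confirms the expectation stated at the end of \cite[\S9]{AX26}. For ordinary endomorphisms of normal affine surfaces more is known: $\lambda_1$ is always an algebraic integer of degree at most $2$, by Favre--Jonsson \cite{FJ07} and Abboud \cite{Abb23}.

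The proof in \cite{AX26} has three parts. It adapts the spectral theory of \cite{DF21} on Banach spaces of $b$-classes. It then constructs an eigenvaluation when the quasi-Albanese variety is trivial, through a correspondence between valuations and linear forms. Finally, it handles the other cases by induction on the dimension, using the mixed degree formula, the logarithmic Iitaka fibration and theorems of Kawamata and Abramovich. None of these is needed here.

Write $\lambda=\lambda_1(f)$ and $T=\lambda^{-1}f^*$. We let $T$ act on divisors, rather than on their classes, and argue in three steps.
\begin{enumerate}
\item The Hodge index theorem shows that the degree of $T^nD$ converges for every divisor $D$.
\item Apply this to $\max(D,-D)$. It follows that $T$ acts on a finite-dimensional space of limit divisors at infinity as an isometry of a weighted $\ell^1$-norm. Such an isometry has finite order $p$. The algebraic dependence of any $d+1$ functions on $X_0$ then gives $[\Q(\lambda^p):\Q]\le d$.
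\item If $p>1$, then $T^p$ fixes a nonzero divisor $N$ with coefficients in $\Q(\lambda^p)$. Hence $\lambda=\|f^*N\|/\|N\|$ already lies in $\Q(\lambda^p)$.
\end{enumerate}

Step (1) contains the asymptotic formula for $\deg_{1,H}(f^n)$ of Boucksom--Favre--Jonsson \cite{BFJ08} and Dang--Favre \cite{DF21}. For ordinary maps, Hu \cite{Hu26}, building on Hu--Jiang \cite{HJ26}, has already proved this formula without Banach spaces and in every codimension. He compares consecutive degree ratios by means of a Ptolemy inequality. Our step (1) rests on the same principle, with the Cauchy--Schwarz inequality in its place. The algebraic dependence in step (2) is the classical proof of Abhyankar's inequality, whose use in this subject comes from \cite{FJ07,DF21}. The new ingredients are the isometry in step (2) and the descent in step (3).

\subsection*{Organization of the paper}
Section \ref{sec:def} fixes the notation and recalls the classical results that we use. Theorem \ref{thm:A} is proved in \S\ref{sec:dyn} and Theorem \ref{thm:B} in \S\ref{sec:rel}. Step (1) occupies \S\ref{sec:growth}, and steps (2) and (3) occupy \S\ref{sec:alg}. The proof of Theorem \ref{thm:C} does not depend on \S\ref{sec:rel}.

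\section{Definitions}\label{sec:def}
\subsection{Cartier $b$-divisors}
Let $X$ be a variety of dimension $d$. A \emph{model} is a normal projective $K$-variety with function field $K(X)$. We put
\[
 \cC=\cC(X)=\varinjlim_Y\ \{\text{Cartier divisors on }Y\}\otimes\R ,
\]
where $Y$ runs over the models and the transition maps are pullbacks. We do not pass to linear or numerical classes. Any $d$ elements of $\cC$ have an intersection number, computed on a common model. An element is \emph{big and nef} if it is so on a model where it is defined. Every element of $\cC$ is a difference of two big and nef elements, and the intersection number of $d$ big and nef elements is positive.

A \emph{prime divisor over $X$} is a prime divisor $E$ on some model. The valuation $\ord_E$, applied to local equations, gives a linear form $\ord_E$ on $\cC$, and these forms separate the elements of $\cC$. By a theorem of Zariski \cite[Ch.~VI, \S14]{ZS60}, the positive multiples of the $\ord_E$ are exactly the discrete valuations of $K(X)$ which are trivial on $K$ and whose residue field has transcendence degree $d-1$ over $K$.

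\subsection{Twisted pullbacks}
Let $f:X\dashrightarrow X'$ be a dominant twisted rational map, with $\dim X'=d$. The extension $f^*:K(X')\to K(X)$ is finite. Given a model $Y'$ of $X'$, let $Y\to Y'$ be its normalization in this extension. The elements of $K$ are integral over $f^*K$, hence regular on $Y$, so $Y$ is a model of $X$. Pulling back along the finite morphisms $Y\to Y'$ defines a linear map $f^*:\cC(X')\to\cC(X)$. It is compatible with composition and preserves big and nef elements. The projection formula reads
\begin{equation}\label{eq:proj}
 f^*D_1\cdots f^*D_d=\delta\,(D_1\cdots D_d),\qquad \delta=\frac{[K(X):f^*K(X')]}{[K:f^*K]},
\end{equation}
where the denominator appears because degrees of points of $Y$ are measured over $K$ and not over $f^*K$.

Let $E$ be a prime divisor over $X$. Restricting a valuation to a subfield of finite index changes its residue field by a finite extension. By Zariski's theorem, there are therefore a prime divisor $E'$ over $X'$ and an integer $m\ge1$ such that
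\begin{equation}\label{eq:ord}
 \ord_E\circ f^*=m\ord_{E'},
\end{equation}
on rational functions and consequently on $\cC(X')$.

\subsection{The Hodge index theorem}
We use the following two classical results. They are usually stated over an algebraically closed field. The general case follows by passing to a reduced irreducible component of $Y_{\overline K}$, which divides all intersection numbers by the same positive constant.

\begin{thm}[Hodge index theorem, {\cite[\S7]{Kle71}, \cite[\S1.6]{Laz04}}]\label{thm:hodge}
Let $Y$ be a projective variety of dimension $d\ge2$ and let $\Omega$ be a product of $d-2$ nef $\R$-divisors. The form $\langle A,B\rangle=A\cdot B\cdot\Omega$ on $N^1(Y)_\R$ has at most one positive eigenvalue. If $Y$ is smooth and $\Omega=L^{d-2}$ for an ample divisor $L$, it is negative definite on $L^\perp$, and in particular non-degenerate.
\end{thm}

\begin{thm}[Negativity lemma, {\cite[Lemma 3.39]{KM98}}]\label{thm:neg}
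Let $\pi:Y\to X$ be a birational morphism of smooth projective varieties. A numerically trivial $\R$-divisor $G$ on $Y$ with $\pi_*G=0$ is zero.
\end{thm}

Let $\Omega$ be a product of $d-2$ big and nef elements of $\cC$, and let $L\in\cC$ be big and nef. By Theorem \ref{thm:hodge}, the quadratic form
\[
 \Delta(A)=\langle A,L\rangle^2-\langle A,A\rangle\langle L,L\rangle
\]
is nonnegative on $\cC$. The Cauchy--Schwarz inequality for $\Delta$ says that, for all $A,B\in\cC$,
\begin{equation}\label{eq:CS}
 \bigl|\langle A,L\rangle\langle B,L\rangle-\langle A,B\rangle\langle L,L\rangle\bigr|\le\sqrt{\Delta(A)\Delta(B)} .
\end{equation}

A first consequence is the reverse Khovanskii--Teissier inequality \cite{LX17,Dan20,JL23}, with a non-optimal constant. The argument is that of Hu--Xiao \cite{HX24}; see also \cite[\S2.2]{HS26}.

\begin{lemma}\label{lem:rKT}
If $A_1,\dots,A_k,B_1,\dots,B_{d-k},L\in\cC$ are big and nef, then
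\[
 (L^d)\,(A_1\cdots A_k\cdot B_1\cdots B_{d-k})\le 2^{k(d-k)}\,(A_1\cdots A_k\cdot L^{d-k})\,(L^k\cdot B_1\cdots B_{d-k}).
\]
\end{lemma}
\begin{proof}
For big and nef $A$ we have $\Delta(A)\le\langle A,L\rangle^2$. So for big and nef $A$ and $B$, \eqref{eq:CS} gives $\langle A,B\rangle\langle L,L\rangle\le2\langle A,L\rangle\langle B,L\rangle$. Hence the positive numbers $u_{i,j}=A_1\cdots A_i\cdot B_1\cdots B_j\cdot L^{d-i-j}$ satisfy
\[
 u_{i+1,j+1}\,u_{i,j}\le 2\,u_{i+1,j}\,u_{i,j+1}\qquad(0\le i<k,\ 0\le j<d-k).
\]
The product of these inequalities telescopes to $u_{k,d-k}\,u_{0,0}\le2^{k(d-k)}u_{k,0}\,u_{0,d-k}$.
\end{proof}

\section{Dynamical degrees}\label{sec:dyn}
Let $f$ be a dominant twisted rational self-map of $X$, and let $H\in\cC$ be big and nef.

\begin{lemma}\label{lem:compare}
\begin{enumerate}
\item For every big and nef $A\in \cC$ there is $c>0$ such that $f^{n*}A\cdot\Gamma\le c\,(f^{n*}H\cdot\Gamma)$ for all $n\ge0$ and all products $\Gamma$ of $d-1$ big and nef elements.
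\item For fixed $D_1,\dots,D_d\in\cC$, we have
\[
 f^{n*}D_1\cdots f^{n*}D_k\cdot D_{k+1}\cdots D_d=O\bigl(\deg_{k,H}(f^n)\bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Apply Lemma \ref{lem:rKT} with $k=1$, $A_1=f^{n*}A$ and $L=f^{n*}H$. By \eqref{eq:proj}, this gives (1) with $c=2^{d-1}(A\cdot H^{d-1})/H^d$. In (2) we may assume by linearity that the $D_i$ are big and nef. We then use (1) to replace them by $H$, one at a time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Apply Lemma \ref{lem:rKT} with $A_i=f^{(n+m)*}H$, $B_j=H$ and $L=f^{m*}H$, and cancel the factor $\delta^m$ given by \eqref{eq:proj}. We find that the sequence $2^{k(d-k)}\deg_{k,H}(f^n)/H^d$ is submultiplicative. By Fekete's lemma the limit $\lambda_k(f)$ exists, and
\begin{equation}\label{eq:fekete}
 \lambda_k(f)^n\le 2^{k(d-k)}\,\frac{\deg_{k,H}(f^n)}{H^d}\qquad\text{for all }n\geq 0.
\end{equation}
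The limit is independent of $H$ by Lemma \ref{lem:compare}(2). It is at least $1$ because the degrees are positive integers when $H$ is a Cartier divisor. Finally, if $\phi:X'\dashrightarrow X$ is a twisted birational map and $\phi\circ f'=f\circ\phi$, then by \eqref{eq:proj} the ratio $\deg_{k,\phi^*H}(f'^n)/\deg_{k,H}(f^n)$ does not depend on $n$.
\end{proof}

\section{Relative degree formula}\label{sec:rel}
We keep the notation of Theorem \ref{thm:B}, and put $d=\dim X$. Compose the structural morphism of $X$ with the twist of $q$. This multiplies all intersection numbers on $X$ by one constant, and $f$ is still a twisted map, now with the same twist as $g$. After passing to suitable models, we may thus assume that $q$ is a morphism of normal projective $K$-varieties.

Write $D_\eta$ for the restriction of $D\in\cC(X)$ to the generic fiber. We have $(f^*D)_\eta=f_\eta^*D_\eta$ and $f^*q^*=q^*g^*$. For $D_i\in\cC(X)$ and $M_j\in\cC(Y)$, the projection formula gives
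\begin{equation}\label{eq:fiber}
 D_1\cdots D_e\cdot q^*M_1\cdots q^*M_l=(D_{1,\eta}\cdots D_{e,\eta})\,(M_1\cdots M_l).
\end{equation}
Indeed, on models where these divisors are defined and $q$ is a morphism, the cycle $q_*(D_1\cdots D_e)$ is $D_{1,\eta}\cdots D_{e,\eta}$ times the fundamental cycle of the base. In particular, a product with more than $l$ factors coming from $Y$ is zero.

\begin{proof}[Proof of Theorem \ref{thm:B}]
Let $L$ and $M$ be ample divisors on $X$ and $Y$. For ordinary maps, $\lambda_a(f_{|q})$ is by definition the growth rate of $(f^{n*}L)^a\cdot L^{e-a}\cdot (q^*M)^l$. By \eqref{eq:fiber} this number is $(M^l)\deg_{a,L_\eta}(f_\eta^n)$, which proves the last assertion.

For $t\geq0$ the divisor $H_t=L+tq^*M$ is ample. The function $P_n(t)=\deg_{k,H_t}(f^n)$ is a polynomial with nonnegative coefficients. By \eqref{eq:fiber} it has degree $l$ and leading coefficient
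\[
 c_n=\sum_{\substack{a+b=k\\0\le a\le e,\ 0\le b\le l}}\binom kb\binom{d-k}{l-b}\deg_{a,L_\eta}(f_\eta^n)\,\deg_{b,M}(g^n).
\]
So $c_n^{1/n}$ converges to the maximum in the statement. Since $P_0(t)=H_t^d$, inequality \eqref{eq:fekete} gives $\lambda_k(f)^n\le2^{k(d-k)}P_n(t)/P_0(t)$ for all $t\geq 0$. Letting $t\to\infty$, we get
\[
 2^{-k(d-k)}\,c_0\,\lambda_k(f)^n\le c_n\le P_n(1)=\deg_{k,H_1}(f^n).
\]
Hence $c_n^{1/n}$ also converges to $\lambda_k(f)$.
\end{proof}

\section{Growth of degrees}\label{sec:growth}
In this section $K$ is arbitrary, $d\ge2$, and $f$ is a dominant twisted rational self-map of $X$ with $\lambda_1(f)^2>\lambda_2(f)$. Fix a big and nef $H\in\cC$ and a number $\mu$ with $\sqrt{\lambda_2(f)}<\mu<\lambda_1(f)$. We put
\[
 \lambda=\lambda_1(f),\qquad T=\lambda^{-1}f^*:\cC\to\cC,\qquad \deg D=D\cdot H^{d-1}.
\]
The letters $\Omega$ and $\Gamma$ denote products of $d-2$ and $d-1$ big and nef elements of $\cC$, respectively.

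\begin{prop}\label{prop:limit}
\begin{enumerate}
\item For every $D\in\cC$, the limit $\ell(D)=\lim_n\deg T^nD$ exists. It is positive if $D$ is big and nef. Moreover $\deg_{1,H}(f^n)=\ell(H)\lambda^n+O(\mu^n)$.
\item If $\ell(D)=0$, then $T^nD\cdot D_1\cdots D_{d-1}\to0$ for all $D_1,\dots,D_{d-1}\in\cC$.
\end{enumerate}
\end{prop}

The proof relies on the following lemma, which lets us change the polarization.

\begin{lemma}\label{lem:change}
Let $(G_n)$ be a sequence in $\cC$ such that $G_n^2\cdot\Omega=O(\mu^{2n})$ for each fixed $\Omega$. If $G_n\cdot\Gamma=O(\mu^n)$ for one $\Gamma$, then the same holds for each fixed $\Gamma$.
\end{lemma}
\begin{proof}
We change one factor at a time, so it suffices to pass from $\Gamma=L\cdot\Omega$ to $M\cdot\Omega$. With the notation of \eqref{eq:CS}, the hypotheses give $\langle G_n,L\rangle=O(\mu^n)$ and $\Delta(G_n)=O(\mu^{2n})$. Taking $A=G_n$ and $B=M$ in \eqref{eq:CS}, we obtain $\langle G_n,M\rangle=O(\mu^n)$.
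\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:limit}]
Put
\[
 a_n=\deg f^{n*}H,\qquad r_n=\frac{\deg f^{n*}D}{a_n},\qquad G_n=f^{n*}(D-r_nH).
\]
By Lemma \ref{lem:compare}(2) with $k=1$, the sequence $(r_n)$ is bounded. The same lemma with $k=2$ then shows that $G_n^2\cdot\Omega$ and $(f^*G_n)^2\cdot\Omega$ are $O(\mu^{2n})$, because $\mu^2>\lambda_2(f)$. By construction $G_n\cdot H^{d-1}=0$, and hence $f^*G_n\cdot(f^*H)^{d-1}=0$ by \eqref{eq:proj}. Lemma \ref{lem:change} therefore applies to both $(G_n)$ and $(f^*G_n)$. It gives
\begin{equation}\label{eq:two}
 G_n\cdot\Gamma=O(\mu^n)\quad\text{for each }\Gamma,\qquad (r_{n+1}-r_n)\,a_{n+1}=f^*G_n\cdot H^{d-1}=O(\mu^n).
\end{equation}
By \eqref{eq:fekete} we have $\lambda^n=O(a_n)$. So $(r_n)$ has a limit $r(D)$, and $r_n=r(D)+O((\mu/\lambda)^n)$.

For $D=f^*H$ we have $r_n=a_{n+1}/a_n$, and the limit must be $\lim_n a_n^{1/n}=\lambda$. Thus $a_{n+1}/(\lambda a_n)=1+O((\mu/\lambda)^n)$. Multiplying these ratios, we get $a_n=C\lambda^n+O(\mu^n)$ with $C>0$. It follows that $\ell(D)$ exists for every $D$ and equals $C\,r(D)$. If $D$ is big and nef, then $r(D)>0$ by Lemma \ref{lem:compare}(1), applied with $(H,D)$ in place of $(A,H)$. This proves (1).

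If $\ell(D)=0$, then $r_n\to0$. The sequence $T^nH\cdot\Gamma$ is bounded by (1) and Lemma \ref{lem:compare}(2). So, by \eqref{eq:two},
\[
 T^nD\cdot\Gamma=r_n\,(T^nH\cdot\Gamma)+\lambda^{-n}\,(G_n\cdot\Gamma)\longrightarrow0 ,
\]
and (2) follows by linearity.
\end{proof}

\section{Algebraicity of the first dynamical degree}\label{sec:alg}
Let $X_0$ and $f$ be as in Theorem \ref{thm:C}. If $d=1$, then $\lambda_1(f)$ is the rational number $\delta$ of \eqref{eq:proj}. We assume from now on that $d\ge2$. By Hironaka's theorem, every model of $X_0$ is dominated by a smooth one. Fix a smooth model $X$ and an ample Cartier divisor $H$ on $X$, and keep the notation of \S\ref{sec:growth}. Note that $\ell\circ T=\ell$.

\subsection{A seminorm on divisors}
The \emph{trace} of $D\in\cC$ on a smooth model $Y$ is $D_Y=\sum_{E\subset Y}\ord_E(D)\,E$. By the projection formula, $D$ and $D_Y$ have the same intersection number with any $d-1$ divisors of $Y$. In particular $\deg D=\sum_{E\subset X}\ord_E(D)\deg E$, where the $\deg E$ are positive integers. We define a seminorm on $\cC$ by
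\[
 \|D\|=\sum_{E\subset X}|\ord_E(D)|\,\deg E .
\]
It depends only on $D_X$, and it is a norm on the space of $\R$-divisors of $X$.

\begin{lemma}\label{lem:norm}
For every $D\in\cC$, the sequence $\|T^nD\|$ converges.
\end{lemma}
\begin{proof}
Suppose first that $D$ is a Cartier divisor on some model. On the normalized blowup of the fractional ideal $\mathcal O(D)+\mathcal O(-D)$, this ideal becomes $\mathcal O(D')$ for a Cartier divisor $D'$, and $\ord_E(D')=|\ord_E(D)|$ for every prime divisor $E$ over $X$. By \eqref{eq:ord}, the same relation holds between $T^nD'$ and $T^nD$. So $\|T^nD\|=\deg T^nD'$, which converges by Proposition \ref{prop:limit}.

By homogeneity, the lemma holds for divisors with rational coefficients. In general write $D=\sum t_iD_i$ with $D_i$ Cartier, and approximate the $t_i$ by rational numbers. Since the sequences $\|T^nD_i\|$ are bounded, this exhibits $(\|T^nD\|)_n$ as a uniform limit of convergent sequences.
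\end{proof}

\subsection{Limit divisors at infinity}
Let $x_1,\dots,x_s$ be nonzero generators of the $K$-algebra $\mathcal O(X_0)$, and put $x_0=1$. They embed $X_0$ in $\A^s\subset\P^s$. The hyperplane at infinity, pulled back to the normalization of the closure of $X_0$, is a big and nef element $B\in\cC$. For every prime divisor $E$ over $X$ and every $n\geq0$,
\begin{equation}\label{eq:B}
 \ord_E(f^{n*}B)=\max_{0\le i\le s}\bigl(-\ord_E(f^{n*}x_i)\bigr)\geq0 .
\end{equation}
This is clear for $n=0$, and follows for all $n$ from \eqref{eq:ord}. Let $V\subset\cC$ be the real span of the $T^nB$, $n\ge0$.

For a smooth model $Y$, let $\DivInf(Y)$ be the real span of the finitely many prime divisors of $Y$ along which some $x_i$ has a pole. Since $f$ is an endomorphism of $X_0$, each $f^{n*}x_i$ is a polynomial in $x_1,\dots,x_s$. So \eqref{eq:B} shows that $(T^nB)_Y$ is an effective element of the finite-dimensional space $\DivInf(Y)$. Its degree with respect to a fixed ample divisor of $Y$ is bounded in $n$, by Lemma \ref{lem:compare}(2) and Proposition \ref{prop:limit}(1). Hence, for every $D\in V$, the sequence $(T^nD)_Y$ is bounded in $\DivInf(Y)$.

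Fix a nonprincipal ultrafilter $\omega$ on the natural numbers, and define linear maps
\[
 \Phi_Y:V\to\DivInf(Y),\qquad \Phi_Y(D)=\lim_{n\to\omega}\,(T^nD)_Y .
\]
We write $\Phi=\Phi_X$.

\begin{lemma}\label{lem:period}
There is an integer $p\ge1$ such that $\Phi\circ T^p=\Phi$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:norm}, for every $D\in V$,
\[
 \|\Phi(TD)\|=\lim_n\|T^{n+1}D\|=\lim_n\|T^nD\|=\|\Phi(D)\| .
\]
So $\Phi(D)\mapsto\Phi(TD)$ is a well defined linear isometry of the finite-dimensional space $\Phi(V)$. The unit ball of this space is a polytope. The isometry permutes its vertices, which span $\Phi(V)$, and hence has finite order.
\end{proof}

From now on, $p$ is the smallest such integer.

\begin{prop}\label{prop:power}
The number $\lambda^p$ is algebraic of degree at most $d$.
\end{prop}
\begin{proof}
As $\deg\Phi(B)=\ell(B)>0$, there is a prime divisor $E\subset X$ with $c:=\ord_E\Phi(B)>0$. Put $u_n=\ord_E(f^{n*}B)$. By Lemma \ref{lem:period}, for every $j\ge0$,
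\begin{equation}\label{eq:u}
 \lim_{n\to\omega}\lambda^{-n}u_{n+jp}=\lambda^{jp}\ord_E\Phi(T^{jp}B)=c\,\lambda^{jp}.
\end{equation}

For each $I=(i_0,\dots,i_d)\in\{0,\dots,s\}^{d+1}$, the $d+1$ functions $(f^{jp})^*x_{i_j}$, $0\le j\le d$, are algebraically dependent over $K$. Choose a nonzero polynomial relation $R_I$ between them.

Given $n$, use \eqref{eq:B} to choose $I$ such that $u_{n+jp}=-\ord_E\bigl((f^{n+jp})^*x_{i_j}\bigr)$ for $0\le j\le d$, and apply $f^{n*}$ to the relation $R_I$. The nonzero coefficients remain in $K^\times$, where $\ord_E$ vanishes. In a vanishing sum of nonzero functions, two terms have the same order along $E$. Therefore
\[
 m_0u_n+m_1u_{n+p}+\dots+m_du_{n+dp}=0,
\]
where $m\in\Z^{d+1}\setminus\{0\}$ is the difference of the exponents of two monomials of $R_I$.

Only finitely many vectors $m$ can occur, so one of them works for a set of integers $n$ belonging to $\omega$. Dividing by $c\lambda^n$ and using \eqref{eq:u}, we get $m_0+m_1\lambda^p+\dots+m_d\lambda^{dp}=0$.
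\end{proof}

\subsection{From $\lambda^p$ to $\lambda$}
Let $V_0=V\cap\ker\ell$. This subspace is stable under $T$. Since $X$ is smooth, we may regard $\DivInf(X)$ as a subspace of $\cC$.

\begin{lemma}\label{lem:commute}
For every $D\in V_0$, we have $T\Phi(D)=\Phi(TD)$ in $\cC$.
\end{lemma}
\begin{proof}
Let $\pi:Y\to X$ be a smooth model dominating $X$. By Proposition \ref{prop:limit}(2), the divisor $\Phi_Y(D)$ has intersection number zero with any $d-1$ divisors of $Y$. By the non-degeneracy in Theorem \ref{thm:hodge}, it is numerically trivial. This applies in particular to $Y=X$. As $\pi_*\Phi_Y(D)=\Phi(D)$, Theorem \ref{thm:neg} gives $\Phi_Y(D)=\pi^*\Phi(D)$. Since $Y$ is arbitrary, this means that
\[
 \ord_E\Phi(D)=\lim_{n\to\omega}\ord_E(T^nD)\qquad\text{for every prime divisor $E$ over $X$.}
\]
The same holds for $TD$. Given $E$, take $E'$ and $m$ as in \eqref{eq:ord}. Then
\[
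 \ord_E\bigl(T\Phi(D)\bigr)=\frac m\lambda\ord_{E'}\Phi(D)=\lim_{n\to\omega}\frac m\lambda\ord_{E'}(T^nD)=\lim_{n\to\omega}\ord_E(T^{n+1}D)=\ord_E\Phi(TD).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
By Proposition \ref{prop:power}, it suffices to show that $\lambda\in\Q(\lambda^p)$. We may assume that $p>1$. Then $\Phi\circ T\ne\Phi$, so $\Phi(D)\neq0$ for some $D\in(T-\mathrm{id})V\subset V_0$. By Lemmas \ref{lem:commute} and \ref{lem:period}, we have $T^p\Phi(D)=\Phi(T^pD)=\Phi(D)$. Hence the equation
\[
 f^{p*}N=\lambda^pN\quad\text{in }\cC
\]
has a nonzero solution $N=\sum t_iE_i\in\DivInf(X)$, where the $E_i$ are the prime divisors spanning $\DivInf(X)$.

Taking orders along the prime divisors over $X$ turns this equation into a homogeneous linear system in the finitely many unknowns $t_i$, with coefficients in the field $\Q(\lambda^p)\subset\R$. We may therefore choose a nonzero solution $N$ with all $t_i\in\Q(\lambda^p)$. Then $\|N\|$ and $\|f^*N\|$ belong to $\Q(\lambda^p)$, and $\|N\|>0$. The sequence $\|T^nN\|$ is periodic, and it converges by Lemma \ref{lem:norm}. So it is constant, and
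\[
 \lambda=\frac{\|f^*N\|}{\|N\|}\in\Q(\lambda^p).\qedhere
\]
\end{proof}

\begin{rmk}
The following example explains why an iterate appears. The automorphism $f(x,y)=(x^{-2}y^{-1},x^{-1}y^{-1})$ of $\mathbb G_m^2$ has $\lambda_1=(3+\sqrt5)/2$ and $\lambda_2=1$. Both eigenvalues of its exponent matrix are negative. A valuation $v$ centered at infinity has $(v(x),v(y))\ne(0,0)$, so it cannot satisfy $v\circ f^*=\lambda_1v$. Thus $f$ itself has no eigenvaluation at infinity.
\end{rmk}

\begin{rmk}
The bound of Theorem \ref{thm:C} is attained for every $d\geq 2$. Consider the endomorphism
\[
 (x_1,\dots,x_d)\longmapsto(x_2,\dots,x_d,\,x_1^2x_2^2\cdots x_d^2)
\]
of $\A^d$. Its exponent matrix is primitive, with characteristic polynomial $t^d-2(t^{d-1}+\dots+t+1)$, which is irreducible by Eisenstein's criterion. Order the roots $\rho_i$ by decreasing modulus. The Perron--Frobenius theorem gives $\rho_1>|\rho_2|$, and by \cite{FW12,Lin12} we have $\lambda_1=\rho_1$ and $\lambda_2=\rho_1|\rho_2|$. So $\lambda_1^2>\lambda_2$, and $\lambda_1$ has degree $d$.
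\end{rmk}

\end{document}
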